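\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\title{Coisotropic Hypersurfaces via Moving Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}[defn]{Example}

\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\codim}{\mathrm{codim}\,}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Gel'fand, Kapranov and Zelevinsky says that an irreducible hypersurface in a Grassmannian has conormal vectors of rank one if and only if it is a higher associated hypersurface of a projective variety. We obtain both implications from one identity for a moving flag, together with a dimension count. The proof needs no Lagrangian varieties, no Cayley trick, no biduality theorem and no coordinates. The same identity shows which associated varieties are hypersurfaces. Biduality, and Kohn's theorems on the duality and the degrees of these hypersurfaces, follow as corollaries.
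\end{abstract}

\section{From Chow Forms to Flags}

Cayley~\cite{cayley} described a space curve by a single equation: the condition for a line to meet it. Chow and van der Waerden~\cite{chow} did the same for a variety $X \subseteq \PP^n$ of any dimension $k$, using the subspaces of dimension $n-k-1$ that meet $X$. Larger subspaces always meet $X$, so one asks instead that they fail to be transverse to it. This gives the \emph{higher associated hypersurfaces} $\CH_i(X)$ of Gel'fand, Kapranov and Zelevinsky~\cite{gkz}. The first two are cut out by the Chow form and the Hurwitz form~\cite{hurwitz}. One can recognize these hypersurfaces without knowing $X$: by \cite[Ch.~4, Thm.~3.14]{gkz}, they are the \emph{coisotropic} ones, that is, those whose conormal vectors have rank one.

The original proof goes through Lagrangian subvarieties of cotangent bundles. Kohn found a more direct one \cite[Thm.~14]{kohn}. It transfers the rank condition to affine and then to Stiefel coordinates, identifies $\CH_i(X)$ with the dual of a Segre product by the Cayley trick, and applies the biduality theorem in both directions. The indices $i$ for which $\CH_i(X)$ is a hypersurface are obtained there from a theorem on the dual defect of products \cite[Ch.~1, Thm.~5.5]{gkz}. Kohn and Mathews~\cite{km} extend the characterization to higher codimension, and refer to these two proofs for hypersurfaces. Pratt~\cite{pratt} extends it to higher rank, working with conormal varieties in cotangent bundles and with the conormal bundle of a flag variety.

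The proof in this article is the following. A covector of rank one at a point $L$ of the Grassmannian is, up to scaling, a flag $x \in L \subseteq H$ with $x$ a point and $H$ a hyperplane. Let such a flag move. Then $H$ is tangent to the variety swept out by $x$ if and only if the covector is conormal to the variety swept out by $L$, because both conditions say that the velocity of $x$ lies in $H$ (Lem.~\ref{lem:flags}). The two directions of this equivalence give the two directions of the theorem (Thm.~\ref{thm:main}). We also derive the range of indices from it (Prop.~\ref{prop:dim}). Apart from the tangent space of a Grassmannian, we only use generic smoothness and elementary dimension theory.

Several ingredients are known. The recipe that recovers $X$ from the conormal vectors is that of \cite{gkz,kohn}, and the description of $\CH_i(X)$ by flags occurs in the proof of \cite[Thm.~20]{kohn}. Differentiating an incidence relation is standard \cite[Lect.~16]{harris}; it is used systematically in~\cite{km}, where linear spaces of rank one homomorphisms also play a role. For $L=H$, Lemma~\ref{lem:flags} is the classical argument for biduality (see~\cite{kleiman}), and in general it is an elementary form of the correspondence between conormal varieties in \cite{gkz,pratt}. Our contribution is to show that this first-order statement suffices for the whole theorem, including the range of indices.

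Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:flags} and~\ref{sec:rank1} contain the proof. Section~\ref{sec:dual}, on which the proof does not depend, deduces the results on duality and degrees.

\section{Preliminaries}
\label{sec:prelim}

We work over $\mathbb{C}$ and write $\PP^n = \PP(V)$. The smooth locus of a variety $Y$ is $\Reg(Y)$. We use two textbook facts about a dominant morphism $f: Y \to Z$ of irreducible varieties.
\begin{itemize}
\item \emph{Generic smoothness} \cite[Ch.~III, Lem.~10.5]{hartshorne}. For all $y$ in a dense open subset of $\Reg(Y)$, the point $f(y)$ is smooth and the differential $T_yY \to T_{f(y)}Z$ is surjective.
\item \emph{Fiber dimension} \cite[Ch.~I, \S 8]{mumford}. Every component of a non-empty fiber has dimension at least $\dim Y - \dim Z$. Equality holds over a dense open subset of $Z$.
\end{itemize}

Let $X \subsetneq \PP^n$ be an irreducible variety of dimension $k$, with embedded tangent space $\TT_xX \subseteq \PP^n$ at $x \in \Reg(X)$. A \emph{tangent pair} $(x,H)$ consists of a point $x \in \Reg(X)$ and a hyperplane $H \supseteq \TT_xX$. The tangent pairs form a $\PP^{n-k-1}$-bundle over $\Reg(X)$, hence an irreducible variety of dimension $n-1$. The closure of its image in $(\PP^n)^\ast$ is the \emph{dual variety} $X^\vee$.

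\begin{defn}
\label{defn:ch}
For $0 \leq i \leq k$, the \emph{associated variety} $\CH_i(X) \subseteq \Gr(n-k-1+i,\PP^n)$ is the closure of the set of subspaces $L$ containing a point $x \in \Reg(X)$ with $\dim(L \cap \TT_xX) \geq i$.
\end{defn}

From now on, $G := \Gr(l,\PP^n)$ is the Grassmannian of $l$-planes, where $0 \leq l \leq n-1$. For $l \in \lbrace -1,n \rbrace$ the Grassmannian is a point and contains no irreducible hypersurface. This is also why nothing is lost by excluding $X = \PP^n$, whose only admissible index $i=0$ gives $l=-1$.

\subsection{Covectors of Rank One}

Let $\hat L \subseteq V$ be the vector space underlying $L \in G$. Then $T_LG = \Hom(\hat L, V/\hat L)$, where the velocity $\varphi$ of a holomorphic arc $L(t)$ with $L(0)=L$ is defined by the rule
\begin{align}
\label{eq:velocity}
\varphi(v(0)) = v'(0) \bmod \hat L \qquad \text{for all holomorphic } v(t) \in \hat L(t);
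\end{align}
see \cite[Lect.~16]{harris}. The trace pairing identifies $T_L^\ast G$ with $\Hom(V/\hat L,\hat L) = \hat L \otimes (V/\hat L)^\ast$, so that $v \otimes \xi$ is the linear form $\varphi \mapsto \xi(\varphi(v))$. For a subvariety $\Sigma \subseteq G$ and $L \in \Reg(\Sigma)$, the \emph{conormal space} $N_L^\ast\Sigma \subseteq T_L^\ast G$ is the annihilator of $T_L\Sigma$.

A \emph{flag} is a triple $(x,L,H)$ of a point, an $l$-plane and a hyperplane with $x \in L \subseteq H$. If $x = [v]$ and $H = \lbrace \xi = 0 \rbrace$, we put
\begin{align*}
x \otimes H := [v \otimes \xi] \in \PP(T_L^\ast G).
\end{align*}
This is the Segre embedding. It identifies the flags with middle term $L$ with the covectors of rank one at $L$, up to scaling.

\section{Moving Flags}
\label{sec:flags}

\begin{lem}
\label{lem:flags}
Let $Y$ be an irreducible locally closed set of flags, and let $X \subseteq \PP^n$ and $\Sigma \subseteq G$ be the closures of its projections. For all $(x,L,H)$ in a dense open subset of $Y$, we have $x \in \Reg(X)$, $L \in \Reg(\Sigma)$, and
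\begin{align*}
\TT_xX \subseteq H \quad \Longleftrightarrow \quad x \otimes H \in \PP(N_L^\ast \Sigma).
\end{align*}
\end{lem}

\begin{proof}
Take the open subset given by generic smoothness for both $Y \to X$ and $Y \to \Sigma$. Let $(x,L,H)$ be in it, with $x=[v]$ and $H = \lbrace \xi = 0 \rbrace$. Consider an arc $(x(t),L(t),H(t))$ in $Y$ starting at this flag. Lift $x(t)$ to $v(t) \in V$ with $v(0)=v$, and let $\varphi$ be the velocity of $L(t)$. Since $v(t) \in \hat L(t)$ and $\xi$ vanishes on $\hat L$, rule~\eqref{eq:velocity} gives
\begin{align*}
\xi(v'(0)) = \xi(\varphi(v)).
\end{align*}
Both differentials are surjective. So, as the arc and its lift vary, $v'(0)$ runs through the vector space underlying $\TT_xX$, and $\varphi$ runs through $T_L\Sigma$. Hence the left side is always zero exactly when $\TT_xX \subseteq H$, and the right side is always zero exactly when $v \otimes \xi \in N_L^\ast\Sigma$.
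\end{proof}

For an irreducible variety $X \subsetneq \PP^n$ of dimension $k$, we set
\begin{align*}
F(X) := \lbrace \text{flags } (x,L,H) \mid x \in \Reg(X),\ \TT_xX \subseteq H \rbrace,
\end{align*}
and we let $Z_l(X)$ be the closure of its image in $G$. Over each tangent pair $(x,H)$, the choices for $L$ form a Grassmannian of dimension $l(n-1-l)$. Thus $F(X)$ is a Grassmann bundle over the variety of tangent pairs. It is irreducible, and
\begin{align}
\label{eq:dimF}
\dim F(X) = n-1+l(n-1-l) = (l+1)(n-l)-1 = \dim G - 1.
\end{align}
The subspaces $L$ and $\TT_xX$ lie in a common hyperplane if and only if their intersection has dimension at least $k+l+1-n$. Therefore
\begin{align}
\label{eq:ZisCH}
Z_l(X) = \CH_i(X) \qquad \text{whenever } i := k+l+1-n \geq 0.
\end{align}
The next result is needed only to tell for which $i$ this variety is a hypersurface.

\begin{prop}
\label{prop:dim}
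The codimension of $Z_l(X)$ in $G$ is
\begin{align*}
1+\max \lbrace 0,\ n-1-k-l,\ l - \dim X^\vee \rbrace.
\end{align*}
So $Z_l(X)$ is a hypersurface if and only if $i=k+l+1-n$ satisfies $0 \leq i \leq k - \codim X^\vee+1$.
\end{prop}

\begin{proof}
Let $c$ be the codimension of $\Sigma := Z_l(X)$, and let $U \subseteq F(X)$ be the open subset from Lemma~\ref{lem:flags}. Choose a general tangent pair $(x,H)$, and then a general $L$ with $x \in L \subseteq H$. The fiber
\begin{align*}
\Phi := \lbrace (x',H') \mid (x',L,H') \in U \rbrace
\end{align*}
contains $(x,H)$, and it has dimension at least $c-1$ by~\eqref{eq:dimF}. By the lemma, $(x',H') \mapsto x' \otimes H'$ embeds $\Phi$ into $\PP(N_L^\ast\Sigma) \cong \PP^{c-1}$. Hence $\dim \Phi = c-1$ and the image is dense, so all of $N_L^\ast\Sigma$ consists of tensors of rank at most one. A sum $v \otimes \xi + v' \otimes \xi'$ has rank two unless $v,v'$ or $\xi,\xi'$ are proportional. Thus $\Phi$ is the union of the following two sets.

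\emph{The pairs with $x'=x$.} They form a non-empty open subset of the space of hyperplanes containing the span of $L$ and $\TT_xX$. As $L$ is general between $x$ and $H$, this span has dimension $\min \lbrace n-1,k+l \rbrace$. So this set has dimension $\max \lbrace 0, n-1-k-l \rbrace$.

\emph{The pairs with $H'=H$.} They form a non-empty open subset of $L \cap C$, where $C := \lbrace x' \in \Reg(X) \mid \TT_{x'}X \subseteq H \rbrace$. Being a general fiber of the map from tangent pairs to $X^\vee$, the set $C$ has pure dimension $n-1-\dim X^\vee$. Now $L$ is cut out in $H$ by $n-1-l$ general hyperplanes through $x$, and each of them lowers the dimension by one until it reaches zero. So $L \cap C$ has pure dimension $\max \lbrace 0, l - \dim X^\vee \rbrace$.

The larger of these two dimensions is $\dim \Phi = c-1$.
\end{proof}

\section{Rank One Characterization}
\label{sec:rank1}

\begin{defn}
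An irreducible hypersurface $\Sigma \subseteq G$ is \emph{coisotropic} if the line $N_L^\ast\Sigma$ is spanned by a homomorphism of rank one for every $L \in \Reg(\Sigma)$.
\end{defn}

\begin{thm}[{\cite[Ch.~4, Thm.~3.14]{gkz}, in the form of \cite[Thm.~14]{kohn}}]
\label{thm:main}
\hspace*{1mm}
\begin{enumerate}
\item If $X \subsetneq \PP^n$ is irreducible and $0 \leq i \leq \dim X - \codim X^\vee + 1$, then $\CH_i(X)$ is an irreducible hypersurface, and it is coisotropic.
\item Every irreducible coisotropic hypersurface $\Sigma \subseteq \Gr(l,\PP^n)$ equals $\CH_{\dim X+l+1-n}(X)$ for some irreducible variety $X \subsetneq \PP^n$.
\end{enumerate}
\end{thm}

\begin{proof}
For the first part, $\CH_i(X)$ is an irreducible hypersurface by~\eqref{eq:ZisCH} and Proposition~\ref{prop:dim}. By Lemma~\ref{lem:flags} with $Y = F(X)$, its conormal line at a general point has the form $x \otimes H$, so it has rank one. Since rank at most one is a closed condition, this holds at every smooth point.

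For the second part, the conormal line at $L \in \Reg(\Sigma)$ is $x_L \otimes H_L$ for a unique flag $(x_L,L,H_L)$. These flags form a variety $Y_\Sigma$ isomorphic to $\Reg(\Sigma)$. Let
\begin{align}
\label{eq:recover}
X := \overline{\lbrace x_L \mid L \in \Reg(\Sigma) \rbrace}.
\end{align}
This variety is irreducible. By Lemma~\ref{lem:flags} with $Y = Y_\Sigma$, the hyperplane $H_L$ contains $\TT_{x_L}X$ for general $L$. So $X \neq \PP^n$, and a dense open subset of $Y_\Sigma$ lies in $F(X)$. Both $Y_\Sigma$ and $F(X)$ are irreducible of dimension $\dim G-1$, so they have the same closure. Projecting to $G$ gives $\Sigma = Z_l(X)$. The index $\dim X+l+1-n$ is non-negative by Proposition~\ref{prop:dim}, and~\eqref{eq:ZisCH} finishes the proof.
\end{proof}

\begin{cor}
\label{cor:birational}
If $\Sigma = \CH_i(X)$ is a hypersurface, then $F(X) \to \Sigma$ is birational, and $X$ is determined by $\Sigma$ through~\eqref{eq:recover}.
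\end{cor}

\begin{proof}
By Lemma~\ref{lem:flags}, a dense open subset of $F(X)$ lies in $Y_\Sigma \cong \Reg(\Sigma)$. By~\eqref{eq:dimF}, the two varieties have the same closure.
\end{proof}

\begin{ex}
Consider the lines in $\PP^3$ spanned by $v_0 = (1,0,b,d)$ and $v_1 = (0,1,a,c)$, and the hypersurface $\Sigma$ with equation $f = (b-c)^2+4ad$ in this chart. Its conormal vector is
\begin{align*}
\begin{pmatrix} f_b & f_d \\ f_a & f_c \end{pmatrix}
= \begin{pmatrix} 2(b-c) & 4a \\ 4d & 2(c-b) \end{pmatrix}.
\end{align*}
The determinant is $-4f$, so $\Sigma$ is coisotropic. At a point of $\Sigma$ with $a \neq 0$, the second row is $s := (c-b)/(2a)$ times the first. Hence $x_L = [v_0+sv_1] = (1:s:as+b:cs+d)$. These points sweep out the quadric $x_0x_3 = x_1x_2$, and $\Sigma$ is the variety of its tangent lines. \hfill $\diamondsuit$
\end{ex}

\begin{rem}
The same arguments prove \cite[Thm.~1]{km}: an irreducible variety $\Sigma \subsetneq G$ has only conormal vectors of rank at most one if and only if $\Sigma = Z_l(X)$ for some irreducible $X$. For $Z_l(X)$, the rank condition was shown at a general point in the proof of Proposition~\ref{prop:dim}, and it is closed. Conversely, if it holds, then the projectivized conormal bundle of $\Reg(\Sigma)$ is an irreducible variety of flags of dimension $\dim G-1$. Using it as $Y_\Sigma$ in the proof of Theorem~\ref{thm:main} gives $\Sigma = Z_l(X)$. \hfill $\diamondsuit$
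\end{rem}

\section{Duality and Polar Degrees}
\label{sec:dual}

The \emph{conormal variety} $\mathcal{N}_X \subseteq \PP^n \times (\PP^n)^\ast$ is the closure of the set of tangent pairs. The flags $(x,L,H)$ with $(x,H) \in \mathcal{N}_X$ form a Grassmann bundle over $\mathcal{N}_X$. This bundle is the closure $\overline{F(X)}$, and its image in $G$ is $Z_l(X)$. In this section, $r := k - \codim X^\vee+1$ and $0 \leq i \leq r$.

\begin{cor}[{Biduality and \cite[Thm.~20]{kohn}}]
Exchanging the two factors identifies $\mathcal{N}_X$ with $\mathcal{N}_{X^\vee}$. Moreover, $\CH_i(X) = \CH_{r-i}(X^\vee)$ under $\Gr(l,\PP^n) = \Gr(n-1-l,(\PP^n)^\ast)$.
\end{cor}

\begin{proof}
First take $l=n-1$, so that $L=H$ and $Z_l(X) = X^\vee$. Let $\varphi$ be the velocity of an arc of hyperplanes $\lbrace \xi(t) = 0 \rbrace$. Differentiating $\xi(t)(v(t)) = 0$ at $t=0$ gives $\xi(\varphi(v)) = -\xi'(0)(v)$. So $x \otimes H$ is conormal to $X^\vee$ exactly when $(H,x)$ is a tangent pair of $X^\vee$. By Lemma~\ref{lem:flags}, this holds for a general tangent pair $(x,H)$ of $X$. Both conormal varieties are irreducible of dimension $n-1$, so they agree. The second claim follows, as in~\cite{kohn}, because the condition $x \in L \subseteq H$ is self-dual.
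\end{proof}

Let $h$ and $\check h$ be the hyperplane classes of $\PP^n$ and $(\PP^n)^\ast$, and let $l = n-k-1+i$. We use the description of the $i$-th \emph{polar degree} as the intersection number $\delta_i(X) = [\mathcal{N}_X] \cdot h^{n-1-l}\,\check h^{l}$; see~\cite{kleiman}. The \emph{degree} of a hypersurface in $G$ is the number of its points on a general pencil $\lbrace L \mid N \subseteq L \subseteq M \rbrace$, where $\dim N = l-1$ and $\dim M = l+1$. We also use Kleiman's theorem~\cite{translate}: in a homogeneous complex variety, a general translate of a subvariety meets a given subvariety in the expected dimension, and transversely along their smooth loci.

\begin{cor}[{\cite[Thm.~9]{kohn}}]
The hypersurface $\CH_i(X)$ has degree $\delta_i(X)$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:birational}, the map $\overline{F(X)} \to \CH_i(X)$ is bijective over the complement of a closed set of codimension at least two in $G$. A general pencil misses that set. So the degree is the number of flags in $\overline{F(X)}$ with $N \subseteq L \subseteq M$.

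In the homogeneous variety $I := \lbrace (x,H) \mid x \in H \rbrace$, let $S$ be defined by the $n-1-l$ linear conditions $x \in M$ and the $l$ linear conditions $N \subseteq H$. Inside $M \times \lbrace H \mid N \subseteq H \rbrace$, it is cut out by one bilinear form of rank two. So $S$ is reduced and irreducible of dimension $n$, and its class in $I$ is $h^{n-1-l}\,\check h^{l}$. By Kleiman's theorem, $S \cap \mathcal{N}_X$ consists of $\delta_i(X)$ pairs $(x,H)$, and none of them has $x \in N$. Each pair extends to exactly one flag with $N \subseteq L \subseteq M$, namely the one where $L$ is the span of $N$ and $x$.
\end{proof}

\end{document}
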